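# Long time behaviour of expanding Fermi–Pasta–Ulam chains: rarefaction waves and cavitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Riemann, piston and free end problems for expanding Fermi–Pasta–Ulam chains with a convex force law, assuming neither integrability nor smallness. We prove that the chain follows the rarefaction waves of the $p$-system for all time, and we find the exact threshold beyond which it breaks up into free particles with ordered velocities.

## 1. Introduction

The Fermi–Pasta–Ulam (FPU) chain

$$\ddot x_n=F(x_n-x_{n-1})-F(x_{n+1}-x_n)\tag{1.1}$$

describes unit masses joined by identical nonlinear springs [FPU]. In terms of the gaps $r_n=x_{n+1}-x_n$ and the velocities $v_n=\dot x_n$, it reads

$$\dot r_n=v_{n+1}-v_n,\qquad \dot v_n=F(r_{n-1})-F(r_n).\tag{1.2}$$

This is a discretization, without any viscosity, of the $p$-system

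$$r_t=v_x,\qquad v_t+F(r)_x=0,\tag{1.3}$$

whose sound speed is $c=\sqrt{-F'}$. We take $F$ decreasing and convex. Examples are the Toda force $e^{-r}$, the inverse powers $r^{-\sigma}$ with $\sigma>1$, and the Hertz force $(-r)_+^{3/2}$ of a chain of beads.

Blanc, Le Bris and Lions [BLL] showed that (1.3) is the continuum limit of (1.2) on bounded macroscopic time intervals, as long as its solution is smooth. The limit fails in the presence of shocks [BJ]. It is therefore natural to ask what happens for step-like data,

$$(r_n,v_n)\to(r_\pm,v_\pm)\quad\text{as } n\to\pm\infty,\tag{1.4}$$

when the Riemann problem for (1.3) has no shocks. This is the case exactly when

$$v_+-v_-\ \ge\ \Big|\int_{r_-}^{r_+}c(s)\,ds\Big|.\tag{1.5}$$

The solution $(r^*,v^*)(x/t)$ of (1.3) then consists of two centred rarefaction fans. Put

$$\Phi(r)=\int_r^\infty c(s)\,ds,\qquad \Delta=v_+-v_--\Phi(r_-)-\Phi(r_+)\in[-\infty,\infty).\tag{1.6}$$

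The fans are separated by a constant state if $\Delta<0$ and by a vacuum if $\Delta\ge0$.

For the Toda lattice the question has been answered in great detail. Deift, Kamvissis, Kriecherbauer and Zhou [DKKZ] solved the *rarefaction problem*, in which a piston is withdrawn from a semi-infinite lattice, and showed that cavitation occurs above a critical speed. Egorova, Michor and Teschl [EMT] obtained the long time asymptotics for step-like data of rarefaction type. When the lattice has a free end, every particle acquires a limiting velocity, which lies in the spectrum of a Jacobi matrix; see Moser [Mo] for the finite lattice and [DLT], [L] for the semi-infinite one. All of these works rest on the Lax pair. For other force laws, rarefaction waves are clearly seen in simulations (see [HR], and [CD] for positive temperature). However, we know of no proof that they describe a non-integrable chain as $t\to\infty$.

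We give such a proof here, for waves of any amplitude and for arbitrary square summable perturbations. We use the relative energy method of Dafermos [D] and DiPerna [Di]. The favourable sign that this method produces along a rarefaction wave is well known for conservation laws [CFL]. The device of smoothing the wave so that the error becomes integrable in time comes from the viscous theory of Matsumura and Nishihara [MN]. Two things have to be added. One is an approximation of the wave by a motion of the lattice which is exactly expanding and remains accurate down to the vacuum. The other is an argument that gives decay although (1.2) has no dissipation.

Here is the plan of the paper. Section 2 compares a solution of (1.2) with an arbitrary motion whose gaps increase in time. In Section 3 we construct such a motion from $(r^*,v^*)$ and prove that its residual is integrable. In Section 4 we show that the velocities and forces of the chain stay within a bounded $\ell^2$ distance of those of the wave for all time, and that the distance tends to zero inside the fans (Theorem 4.1). For $\Delta<0$ the wave is moreover stable and the gaps are uniformly bounded (Theorem 4.3).

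Section 5 treats the vacuum, under a mild regularity condition on $F$. If $\Delta>0$, all forces tend to zero and the velocities have limits $v_n^\infty$ which are ordered and satisfy

$$v_-+\Phi(r_-)\le\cdots\le v_n^\infty\le v_{n+1}^\infty\le\cdots\le v_+-\Phi(r_+).$$

They converge to the two extreme values as $n\to\pm\infty$, with square summable errors (Theorem 5.1). The same holds for a chain with a free end. It follows that the critical piston speed is $\Phi(r_+)$ for all the force laws considered (Corollary 5.3). We finish by extending the results of Section 4 to forces which are only locally convex, such as the original FPU forces.

## 2. The energy relative to an expanding motion

Until Corollary 5.5 we make the following assumption. Here $V$ is a potential, $V'=-F$.

**(A)** There are $-\infty\le\alpha<\beta\le\infty$ such that $F\in C^1(\alpha,\infty)\cap C^3(\alpha,\beta)$, $F'<0<F''$ on $(\alpha,\beta)$, and $F'(r)=0$ for $r\ge\beta$. If $\alpha$ is finite, then $V(r)\to\infty$ as $r\downarrow\alpha$.

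Both $V$ and $F$ are convex, so the quantities

$$V(r|s)=V(r)-V(s)-V'(s)(r-s),\qquad F(r|s)=F(r)-F(s)-F'(s)(r-s)\tag{2.1}$$

are nonnegative.

**Lemma 2.1.** *Let $s_0\in(\alpha,\beta)$ and $B>0$.*

*(a) There is $\alpha'\in(\alpha,s_0]$ such that $s\ge s_0$ and $V(r|s)\le B$ imply $r\ge\alpha'$.*

*(b) If $r,s\ge\alpha'$, then $(F(r)-F(s))^2\le 2c(\alpha')^2V(r|s)$.*

*(c) If $s$ ranges over a compact subset of $(\alpha,\beta)$ and $V(r|s)\le B$, then $V(r|s)$ and $F(r|s)$ lie between two positive constant multiples of $(r-s)^2$.*

*Proof.* We have $V(r|s)=\int_s^r(F(s)-F(\sigma))\,d\sigma$. For $r\le s_0\le s$ this is at least $V(r|s_0)$, which tends to infinity as $r\downarrow\alpha$. This proves (a).

For (b), write $(F(s)-F(r))^2=2\int_s^r(F(s)-F(\sigma))\,c(\sigma)^2\,d\sigma$ and recall that $c$ is nonincreasing.

In (c), $V(r|s)\to\infty$ as $r\to\infty$, uniformly in $s$. Together with (a), this confines $(r,s)$ to a compact subset of $(\alpha,\infty)\times(\alpha,\beta)$. The quotients of $V(r|s)$ and $F(r|s)$ by $(r-s)^2$ extend to positive continuous functions there. $\square$

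Fix $r_\pm\in(\alpha,\beta)$ and $v_\pm\in\mathbb R$. The phase space $\mathcal P$ consists of the sequences $(r_n,v_n)_{n\in\mathbb Z}$ with $r_n>\alpha$ and

$$\sum_{n\ge0}|(r_n,v_n)-(r_+,v_+)|^2+\sum_{n<0}|(r_n,v_n)-(r_-,v_-)|^2<\infty .$$

We treat the chain with a *free end* at the same time. In that case $n$ runs over $n\ge1$, only the state $(r_+,v_+)$ is present, and $F(r_0)$ is interpreted as $0$. The $\ell^2$ norm is denoted by $\|\cdot\|$.

Let $\bar x_n(t)$, $t\ge t_0$, be $C^1$ functions with locally Lipschitz velocities $\bar v_n$. Let $\bar r_n$ be their gaps, and define the *residual*

$$R_n=\dot{\bar v}_n-F(\bar r_{n-1})+F(\bar r_n).\tag{2.2}$$

We call $\bar x$ an *expanding motion* if

1. $\dot{\bar r}_n\ge0$ and $\bar r_n\ge s_0$ for all $n$ and $t$, with some $s_0\in(\alpha,\beta)$;
2. on every bounded time interval, $(\bar r_n,\bar v_n)=(r_\pm,v_\pm)$ for all large $\pm n$;
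3. $\int_{t_0}^\infty\|R\|\,dt<\infty$.

For a solution $x$ of (1.1) we set

$$y_n=x_n-\bar x_n,\qquad w_n=v_n-\bar v_n,\qquad \rho_n=r_n-\bar r_n,\qquad f_n=F(r_n)-F(\bar r_n),$$

so that

$$\dot y_n=w_n,\qquad y_{n+1}-y_n=\rho_n,\qquad \dot w_n=f_{n-1}-f_n-R_n .\tag{2.3}$$

We also set

$$e_n=\tfrac12w_n^2+V(r_n|\bar r_n),\qquad \mathcal E=\sum_ne_n,\qquad D_n=\dot{\bar r}_n\,F(r_n|\bar r_n)\ge0 .$$

**Proposition 2.2.** *Let $\bar x$ be an expanding motion. Any data in $\mathcal P$ at time $t_0$ give a unique solution of (1.2) in $\mathcal P$ for all $t\ge t_0$. It satisfies*

$$\dot e_n=w_nf_{n-1}-w_{n+1}f_n-D_n-w_nR_n\tag{2.4}$$

*and, with $M=\sqrt{2\mathcal E(t_0)}+2\int_{t_0}^\infty\|R\|\,dt$,*

$$2\mathcal E(t)\le M^2,\qquad \int_{t_0}^\infty\sum_nD_n\,dt\le M^2 .\tag{2.5}$$

*Moreover, there are $\alpha'\in(\alpha,s_0]$ and $C$ such that*

$$r_n(t)\ge\alpha',\qquad \|w(t)\|+\|f(t)\|\le C\qquad\text{for all } n \text{ and } t\ge t_0.\tag{2.6}$$

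*Proof.* The set $\mathcal P$ is open in an affine space over $\ell^2\times\ell^2$, and the vector field is locally Lipschitz on it. So there is a unique local solution. Differentiating (2.1) gives

$$\frac d{dt}V(r_n|\bar r_n)=-f_n\dot r_n+F'(\bar r_n)\dot{\bar r}_n\rho_n=-f_n(w_{n+1}-w_n)-D_n,$$

and (2.4) follows from (2.3). We sum (2.4) over $|n|\le N$, integrate in time and let $N\to\infty$. The boundary terms tend to zero boundedly, so

$$\mathcal E(t)+\int_{t_0}^t\sum_nD_n=\mathcal E(t_0)-\int_{t_0}^t\sum_nw_nR_n .$$

Hence $\mu=\sup_{[t_0,t]}\sqrt{2\mathcal E}$ satisfies $\mu^2\le2\mathcal E(t_0)+2\mu\int\|R\|$. This gives $\mu\le M$, and then (2.5), on the interval of existence. Lemma 2.1 (a), (b) now yields (2.6). Since $F$ is Lipschitz on $[\alpha',\infty)$, the solution cannot leave $\mathcal P$ in finite time. $\square$

## 3. Rarefaction waves and their approximation on the lattice

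From now on we assume (1.5). When $\Delta\ge0$, and for the free end, we also assume the following.

**(B)** $\Phi$ is finite, $F(r)\to0$ as $r\to\infty$, and $|c\,c''|\le K(c')^2$ on some interval $(r_1,\beta)$.

If $\Delta\ge0$, the first condition is automatic and the second is a normalization. The three examples of Section 1 satisfy both (A) and (B).

The function $c$ is $C^2$ on $(\alpha,\beta)$, with $c'<0$. Let $q$ be its inverse function, and let $c_\pm=c(r_\pm)$. If $\Delta<0$, then by (1.5) there is a unique $r_\circ\in[\max r_\pm,\beta)$ with

$$\int_{r_-}^{r_\circ}c+\int_{r_+}^{r_\circ}c=v_+-v_- .$$

In this case we put $c_\circ=c(r_\circ)>0$ and $v_\circ=v_+-\int_{r_+}^{r_\circ}c$. If $\Delta\ge0$, or if the end is free, we put $c_\circ=0$ and

$$u_\pm=v_\pm\mp\Phi(r_\pm).$$

In every case the rarefaction wave is given, for $\pm\xi>0$, by

$$\gamma(\xi)=\min\{\max\{|\xi|,c_\circ\},c_\pm\},\qquad r^*(\xi)=q(\gamma(\xi)),\qquad v^*(\xi)=v_\pm\mp\int_{r_\pm}^{r^*(\xi)}c .\tag{3.1}$$

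For the free end only $\xi>0$ is used. The *fans* are the open intervals $(c_\circ,c_+)$ and $(-c_-,-c_\circ)$, either of which may be empty.

Write $h=(r^*)'$. This function vanishes outside the closed fans, and $(v^*)'=-\xi h\ge0$. Hence

$$X(\xi)=v^*(\xi)+\xi r^*(\xi)$$

satisfies $X'=r^*$ for $\xi\neq0$. If $c_\circ>0$, then $X(\xi)=v_\circ+\xi r_\circ$ near $0$. If $c_\circ=0$, then $\xi q(\xi)\to0$ as $\xi\downarrow0$, because $c$ is monotone and integrable. In that case $v^*(0\pm)=X(0\pm)=u_\pm$, so that $v^*$ and $X$ jump by $\Delta$ at the origin.

We carry out all estimates for $\xi>0$; the other side is symmetric. The derivatives of the wave are controlled by the weight

$$G(\xi)=\xi^2\,|q'(\gamma(\xi))| .$$

**Lemma 3.1.** *(a) We have $\xi^2|h(\xi)|\le G(\xi)$ and $\xi^3|h'(\xi)|\le CG(\xi)$ for $\xi\ne c_\circ,c_+$.*

*(b) $G(\eta)\le CG(\xi)$ whenever $\xi/4\le\eta\le4\xi$.*

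*(c) $G$ is bounded on $(0,4c_+]$, and $\int_0^{4c_+}G(\xi)\,d\xi/\xi<\infty$.*

*Proof.* At $r=q(\xi)$ we have $\xi q''/q'=-cc''/(c')^2$. This is bounded for $\xi\in[c_\circ,c_+]$, $\xi>0$, by continuity if $c_\circ>0$ and by (B) if $c_\circ=0$. Part (a) follows. It also follows that $\log|q'(\gamma(\xi))|$ is a Lipschitz function of $\log\xi$, which gives (b).

Part (c) is obvious if $c_\circ>0$. If $c_\circ=0$, then $\int_0^{c_+}G\,d\xi/\xi=\int_0^{c_+}\xi|q'|\,d\xi=\Phi(r_+)$ is finite, and the boundedness of $G$ follows from this and (b). $\square$

The obvious motion to try is $tX((n-\frac12)/t)$. Its residual is of order $1/t$ at the edges of the fans, and so just fails to be integrable. We repair this by averaging in time, an operation which preserves the monotonicity of the velocities in $n$. For $t\ge8$, put

$$\nu=n-\tfrac12,\qquad \xi_n=\nu/t,\qquad \delta=t^{1/3},\qquad \tau=t+\theta\delta ,$$

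and let $\langle\cdot\rangle$ denote the mean over $\theta\in[-1,1]$. Note that $\delta\le t/4$ and $\dot\delta\le1/12$. We define

$$\bar x_n(t)=\big\langle\,\tau X(\nu/\tau)\,\big\rangle .\tag{3.2}$$

Then

$$\bar v_n=\big\langle(1+\theta\dot\delta)\,v^*(\nu/\tau)\big\rangle,\qquad \bar r_n=\Big\langle\int_\nu^{\nu+1}r^*(x/\tau)\,dx\Big\rangle,\tag{3.3}$$

except that $\Delta t$ has to be added to $\bar r_0$ when $\Delta>0$.

**Proposition 3.2.** *The motion (3.2) is expanding on $[8,\infty)$. It satisfies*

$$\sum_n\big(\bar v_n-v^*(\xi_n)\big)^2\le Ct^{-1/3},\qquad \sum_n\big(F(\bar r_n)-F(r^*(\xi_n))\big)^2\le C,\tag{3.4}$$

*and, for every $\varepsilon>0$,*

$$\sum_{|n|\ge\varepsilon t}\big(\bar r_n-r^*(\xi_n)\big)^2\le C_\varepsilon t^{-1/3},\qquad \sum_{|n|\ge\varepsilon t}R_n^2\le C_\varepsilon t^{-7/3}.\tag{3.5}$$

*If $\Delta<0$, the sums in (3.5) may be taken over all $n$.*

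*Proof.* Since $v^*$ is nondecreasing and $1+\theta\dot\delta>0$, we have $\dot{\bar r}_n=\bar v_{n+1}-\bar v_n\ge0$. Also $\bar r_n\ge\min r_\pm$. The second condition on an expanding motion holds because $\langle\theta\rangle=0$. It remains to prove the third condition and the estimates.

*Step 1: the acceleration.* Let $n\ge1$, write $\xi=\xi_n$ and $G=G(\xi)$, and define

$$A(x)=\big\langle\tau^{-1}h(x/\tau)\big\rangle=\frac1{2\delta}\int_{x/(t+\delta)}^{x/(t-\delta)}h(\eta)\,\frac{d\eta}\eta .$$

Differentiating (3.3) gives

$$\dot{\bar v}_n=\big\langle(1+\theta\dot\delta)^2\,\nu^2\tau^{-3}h(\nu/\tau)\big\rangle+\ddot\delta\,\big\langle\theta\,(v^*(\nu/\tau)-v^*(\xi))\big\rangle .\tag{3.6}$$

By Lemma 3.1 we have $|v^*(\nu/\tau)-v^*(\xi)|\le C\delta G/t$. This difference vanishes for $\xi>4c_+$, that is, for all but $O(t)$ values of $n$. The first bound in (3.4) follows. Since $(1+\theta\dot\delta)^2t^2/\tau^2=1+O(\delta/t)$ and $|\ddot\delta|\le1/t$, we also obtain

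$$\dot{\bar v}_n=\xi^2A(\nu)+O(\delta G/t^2),\qquad \xi^2|A(\nu)|\le CG/t .\tag{3.7}$$

*Step 2: the residual for $n\ge2$.* Put

$$I_n=\Big[\frac{\nu-1}{t+\delta},\frac{\nu+1}{t-\delta}\Big]\subset[\xi/4,4\xi],\qquad \epsilon_n=\frac\delta t+\frac1\nu .$$

The points of $I_n$ are of the form $\xi(1+O(\epsilon_n))$. If $I_n$ does not meet $[c_\circ,c_+]$, then $r^*$ and $v^*$ are constant on $I_n$, so $R_n=0$ and $\bar r_n=r^*(\xi)$. Suppose therefore that it does. Then $c_\circ/4\le\xi\le4c_+$. Since $\gamma$ is $1$-Lipschitz and fixes a point of $I_n$, we have $\gamma=\xi(1+O(\epsilon_n))$ on $I_n$.

By (3.3), both $\bar r_{n-1}$ and $\bar r_n$ lie in the interval $r^*(I_n)$, and

$$\bar r_n-\bar r_{n-1}=\int_{-1}^1(1-|s|)A(\nu+s)\,ds=O\Big(\frac G{\xi^2t}\Big).$$

By the mean value theorem, $F(\bar r_n)-F(\bar r_{n-1})=-\gamma(\eta)^2(\bar r_n-\bar r_{n-1})$ for some $\eta\in I_n$. Combining this with (3.7), we find

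$$R_n=\xi^2\int_{-1}^1(1-|s|)\big(A(\nu)-A(\nu+s)\big)\,ds+O(\epsilon_nG/t).$$

Now

$$A'(x)=\frac1{2\delta x}\Big[h\Big(\frac x{t-\delta}\Big)-h\Big(\frac x{t+\delta}\Big)\Big]\quad\text{a.e.}$$

If $I_n$ contains neither $c_\circ$ nor $c_+$, Lemma 3.1 gives $\xi^2|A'(x)|\le CG/(\nu t)$ for $|x-\nu|\le1$. Otherwise we call $n$ an edge index. There are $O(\delta)$ edge indices. For these $\nu$ is comparable to $t$, so $\xi^2|A'|\le C/(\delta t)$. Altogether,

$$|R_n|\le C\Big(\frac\delta{t^2}+\frac{G(\xi_n)}{\nu t}\Big)\mathbf 1_{\{c_\circ/4\le\xi_n\le4c_+\}}+\frac C{\delta t}\,\mathbf 1_{\{n\text{ is an edge index}\}}.\tag{3.8}$$

The first and last terms have $\ell^2$ norms $O(\delta t^{-3/2})$ and $O(\delta^{-1/2}t^{-1})$, and both of these are $O(t^{-7/6})$. The middle term is absorbed by the first if $n\ge\varepsilon t$ or if $c_\circ>0$. In general, we split the range of $\nu$ into dyadic blocks and use Lemma 3.1 (b). This bounds the $\ell^2$ norm of the middle term by

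$$\frac Ct\sum_{j\ge0,\ 2^j\le4c_+t}2^{-j/2}\,G(2^j/t).$$

The integral of this expression in $t$ is at most $C\sum_j2^{-j/2}\int_0^{4c_+}G\,d\xi/\xi$, which is finite.

The length of $I_n$ is $O(\delta/t)$. Hence the oscillation of $F(r^*)$ on $I_n$ is $O(\delta/t)$. The same is true of $r^*$ if $n\ge\varepsilon t$ or if $c_\circ>0$. This proves the contributions of $n\ge2$ to (3.4) and (3.5). The indices $n\le-1$ are treated in the same way.

*Step 3: the indices $n=0,1$.* The corresponding terms are bounded on bounded time intervals, and $F(\bar r_n)$ and $F(r^*(\xi_n))$ are bounded for all time. If $c_\circ>0$, then $R_0=R_1=0$ and $\bar r_n=r^*(\xi_n)=r_\circ$ for large $t$.

Let $c_\circ=0$. By (3.7), $|\dot{\bar v}_1|\le Ct^{-1}G(1/(2t))$, which is integrable by Lemma 3.1 (c). For large $t$, formula (3.3) shows that $\bar r_0$ and $\bar r_1$ are at least $q(2/t)$. Hence

$$0\le F(\bar r_0),\,F(\bar r_1)\le F(q(2/t))=\int_0^{2/t}G(\eta)\,d\eta .$$

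By Fubini's theorem, the integral of the right side over large $t$ is at most $2\int_0^{c_+}G\,d\eta/\eta$. So $R_1$ is integrable, and by symmetry so is $R_0$. $\square$

As (1.2) is autonomous, Propositions 2.2 and 3.2 show that any data in $\mathcal P$ generate a solution for all later times. In what follows, $(r,v)$ is such a solution, considered on $[t_0,\infty)$ with $t_0\ge8$, and $\bar x$ is the motion (3.2). Constants may depend on the solution unless we say otherwise.

## 4. Long time behaviour in the fans and in the case $\Delta<0$

The first theorem covers all values of $\Delta$, as well as the free end.

**Theorem 4.1.** *(a) We have*

$$\sup_{t\ge t_0}\ \sum_n\Big[\big(v_n(t)-v^*(\xi_n)\big)^2+\big(F(r_n(t))-F(r^*(\xi_n))\big)^2\Big]<\infty .$$

*(b) For every compact interval $J$ contained in a fan,*

$$\lim_{t\to\infty}\ \sum_{n/t\in J}\Big[\big(v_n(t)-v^*(\xi_n)\big)^2+\big(r_n(t)-r^*(\xi_n)\big)^2\Big]=0 .$$

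*In particular, the chain converges to the wave uniformly for $n/t\in J$.*

*Proof.* Part (a) follows from (2.6) and (3.4). For (b) we consider the fan $(c_\circ,c_+)$. Below, $J$ denotes a compact subinterval of it, which may be enlarged from line to line, and $\|\cdot\|_J$ is the $\ell^2$ norm over $n/t\in J$. By (3.4) and (3.5), it suffices to show that $\|w\|_J+\|\rho\|_J\to0$.

*Step 1: the gaps converge on average.* Let $t$ be large and $n/t\in J$. By (3.3), $\bar r_n$ lies in a compact subset of $(\alpha,\beta)$. Also $\dot{\bar r}_n\ge1/(Ct)$, because $(v^*)'$ is positive and continuous in the fan. Lemma 2.1 (c) then shows that $e_n$ is comparable to $w_n^2+\rho_n^2$ and that $D_n\ge\rho_n^2/(Ct)$. Moreover $|f_n|\le C|\rho_n|$ by (2.6). Therefore (2.5) gives

$$\int^\infty\|\rho(t)\|_J^2\,\frac{dt}t<\infty .\tag{4.1}$$

*Step 2: the velocities converge weakly.* Let $\Omega=\{(s,z):s>0,\ c_\circ s<z<c_+s\}$. For large $T$, define $Y_T(s,z)$ by

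$$Y_T(s,n/T)=T^{-1/2}y_n(Ts)$$

and linear interpolation in $z$. Then $\partial_zY_T=T^{1/2}\rho_n(Ts)$ for $n<Tz<n+1$, while $\partial_sY_T$ interpolates $T^{1/2}w_n(Ts)$. By (4.1) and (2.5),

$$\partial_zY_T\to0\ \text{ in }L^2_{\rm loc}(\Omega)\ \text{ as }T\to\infty,\qquad \int|\partial_sY_T(s,z)|^2\,dz\le M^2 .\tag{4.2}$$

Let $W$ be a weak limit point of $\partial_sY_T$ in $L^2_{\rm loc}(\Omega)$. The first part of (4.2) gives $\partial_zW=0$. For $\varphi\in C_c^\infty(\Omega)$, set

$$\varphi_n(s)=\int_{-1}^1(1-|\theta|)\,\varphi\big(s,(n+\theta)/T\big)\,d\theta .$$

By (2.3),

$$\iint\varphi\,\partial_s^2Y_T\,dz\,ds=T^{1/2}\int\sum_n\big[(\varphi_{n+1}-\varphi_n)f_n(Ts)-\varphi_nR_n(Ts)\big]\,ds .$$

The sum has $O(T)$ terms, and $\varphi_{n+1}-\varphi_n=O(1/T)$. So the right side is bounded by

$$C\int\big(\|\rho(Ts)\|_J+T\|R(Ts)\|_J\big)\,ds,$$

where the integral is over a fixed compact subset of $(0,\infty)$. This tends to zero by (4.1) and (3.5). Hence $\partial_sW=0$, and $W$ is constant.

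By (4.2), the integral of $W^2$ over $\Omega\cap\{s_1<s<s_1+1\}$ is at most $M^2$. The area of this set tends to infinity with $s_1$, so $W=0$. We conclude that $\nabla Y_T\to0$ weakly in $L^2_{\rm loc}(\Omega)$.

*Step 3: the velocities converge on average.* Let $Q$ be an open rectangle with compact closure in $\Omega$, and let $a_T$ be the mean of $Y_T$ over $Q$. By Step 2 and the theorems of Poincaré and Rellich, $Y_T-a_T\to0$ in $L^2(Q)$.

Take $0\le\zeta\in C_c^\infty(Q)$, and put $\zeta_n(t)=\zeta(t/T,n/T)$ and $\tilde y_n=y_n-T^{1/2}a_T$. We integrate $\frac d{dt}\sum_n\zeta_n\tilde y_nw_n$ over $t$ and use (2.3). This gives the virial identity

$$\int\sum_n\zeta_nw_n^2\,dt=-\int\sum_n\Big[\zeta_{n+1}\rho_nf_n+\tilde y_n\big(\dot\zeta_nw_n+(\zeta_{n+1}-\zeta_n)f_n-\zeta_nR_n\big)\Big]dt .$$

The sequence multiplying $\tilde y_n$ has $\ell^2$ norm $O(1/T)$, by (2.6) and (3.5). On each cell, the $L^2$ norm of an affine function controls its values at the end points. The Cauchy–Schwarz inequality therefore yields

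$$\frac1T\int\sum_n\zeta_nw_n^2\,dt\le C\|\partial_zY_T\|_{L^2(Q)}^2+C\|Y_T-a_T\|_{L^2(Q)}\longrightarrow0 .$$

Covering $\{1\le s\le2,\ z/s\in J\}$ by finitely many rectangles and recalling (4.1), we get

$$\frac1T\int_T^{2T}\big(\|w\|_J^2+\|\rho\|_J^2\big)\,dt\to0 .\tag{4.3}$$

*Step 4: removal of the average.* Let $0\le\chi\in C_c^\infty(c_\circ,c_+)$ and $E_\chi(t)=\sum_n\chi(n/t)e_n$. From (2.4), after summation by parts, and from (2.5) and (2.6),

$$|\dot E_\chi|\le\frac Ct+C\sum_nD_n+C\|R\| .$$

The last two terms are integrable in time. So for $0<\sigma<1$,

$$E_\chi(T)\le\frac1{\sigma T}\int_T^{(1+\sigma)T}E_\chi\,dt+C\sigma+o(1)\quad\text{as }T\to\infty .$$

By (4.3), $\limsup_{T\to\infty}E_\chi(T)\le C\sigma$. Since $\sigma$ and $\chi$ are arbitrary, (b) follows. $\square$

To describe individual particles we use the balance of momentum.

**Lemma 4.2.** *For all $n$ and all $T\ge t_0$ we have $\big|\int_{t_0}^Tf_n\,dt\big|\le C\sqrt T$.*

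*Proof.* Let $N=\lceil T\rceil$, and put $\chi_j=(1-(j-n-1)/N)_+$ for $j>n$. By (2.3),

$$\frac d{dt}\sum_{j>n}\chi_jw_j=f_n-\frac1N\sum_{j=n+1}^{n+N}f_j-\sum_{j>n}\chi_jR_j .$$

Integrate this identity and use $\|\chi\|\le\sqrt N$, (2.6) and the integrability of $\|R\|$. The result is the bound $C(\sqrt N+T/\sqrt N)$. $\square$

**Theorem 4.3.** *Let $\Delta<0$, and put*

$$d(t)^2=\sum_n\Big[\big(r_n(t)-r^*(\xi_n)\big)^2+\big(v_n(t)-v^*(\xi_n)\big)^2\Big].$$

*(a) $d$ is bounded on $[t_0,\infty)$. In particular, $\sup_{n,t}r_n(t)<\infty$.*

*(b) For each $n$, as $t\to\infty$,*

$$x_n(t)=v_\circ t+O(\sqrt t),\qquad \frac1t\int_{t_0}^tF(r_n)=F(r_\circ)+O(t^{-1/2}).$$

*(c) There are $\varepsilon_0>0$ and $C$, independent of the solution and of $t_0\ge8$, such that $d(t_0)\le\varepsilon_0$ implies*

$$d(t)\le C\big(d(t_0)+t_0^{-1/6}\big)\quad\text{for all }t\ge t_0 .$$

*Proof.* All the $\bar r_n$ lie in $[\min r_\pm,r_\circ]$. By Lemma 2.1 (c), $\mathcal E$ is therefore comparable to $\|w\|^2+\|\rho\|^2$ as long as it stays bounded. Part (a) follows from (2.5) and Proposition 3.2.

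For (c), choose $\varepsilon_0$ so small that the $r_n(t_0)$ lie in a fixed compact subset of $(\alpha,\beta)$. Proposition 3.2 then gives

$$\sqrt{\mathcal E(t_0)}\le C\big(d(t_0)+t_0^{-1/6}\big),\qquad \int_{t_0}^\infty\|R\|\,dt\le Ct_0^{-1/6},$$

and we apply (2.5) again.

For (b), put $z=y(t)-y(t_0)$. Then $\|z\|\le Mt$, and the sequence $z_{n+1}-z_n=\rho_n(t)-\rho_n(t_0)$ is bounded in $\ell^2$. Hence

$$\sup_nz_n^2\le\sum_n|z_{n+1}^2-z_n^2|\le Ct .$$

For fixed $n$ and large $t$ we have $\bar x_n=v_\circ t+\nu r_\circ$ and $\bar r_n=r_\circ$. The first formula follows, and the second is a consequence of Lemma 4.2. $\square$

**Remark 4.4.** (a) The $\ell^2$ distance between the wave and the initial step grows like $\sqrt t$, whereas $d(t)$ remains bounded. One cannot expect $d(t)\to0$ in general: when the two states coincide, $\mathcal E$ is conserved.

(b) Taking $t_0$ large in Theorem 4.3 (c) gives a continuum limit in the supremum norm which is uniform over the whole future.

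(c) For the Toda lattice, [DKKZ] and [EMT] also give detailed asymptotics in the regions where the wave is constant. We make no claim of pointwise convergence in those regions or at the edges of the fans.

## 5. Long time behaviour near the vacuum, and other force laws

We turn to the case $c_\circ=0$, in which (B) holds and $F\ge0$. Recall that $u_\pm=v_\pm\mp\Phi(r_\pm)$.

**Theorem 5.1.** *Suppose that $\Delta>0$ or that the chain has a free end. Then:*

*(a) for every $n$, the force $F(r_n(t))$ is integrable in time and tends to zero, and the limit $v_n^\infty=\lim_{t\to\infty}v_n(t)$ exists;*

*(b) $v_n^\infty\le v_{n+1}^\infty$ for every $n$;*

*(c) we have*

$$\sum_{n\ge1}(u_+-v_n^\infty)^2+\sum_{n\le0}(v_n^\infty-u_-)^2\le M^2 .\tag{5.1}$$

*In particular, $u_-\le v_n^\infty\le u_+$ for all $n$, and $|v_n^\infty-u_\pm|=o(|n|^{-1/2})$ as $n\to\pm\infty$. For the free end, all statements involving $u_-$ are omitted.*

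*Proof.* We first show that $F(r_0)$ is integrable. For the free end it is zero. If $\Delta>0$, then (3.3) gives $\dot{\bar r}_0\ge\Delta$. By (2.1) and (2.6),

$$F(r_0)=F(r_0|\bar r_0)+F(\bar r_0)+c(\bar r_0)^2(\bar r_0-r_0)\le\frac{D_0}\Delta+H(\bar r_0),$$

where $H(s)=F(s)+c(s)^2(s-\alpha')$. The term $D_0$ is integrable by (2.5). For the other term, note that $F(s)=\int_s^\infty c^2$ and $c(s)(s-\alpha')\le\Phi(\alpha')$. Hence

$$\int_{t_0}^\infty H(\bar r_0)\,dt\le\frac1\Delta\int_{\alpha'}^\infty H\,ds=\frac2\Delta\int_{\alpha'}^\infty c(s)^2(s-\alpha')\,ds\le\frac2\Delta\,\Phi(\alpha')^2 .$$

We can now argue as Moser did for the finite Toda lattice [Mo]. The velocities are bounded by (2.6) and (3.3), the forces are nonnegative, and

$$v_n(t)-v_n(t_0)=\int_{t_0}^tF(r_{n-1})-\int_{t_0}^tF(r_n).$$

So $F(r_n)$ is integrable if and only if $F(r_{n-1})$ is. By induction all the forces are integrable, and hence all the velocities converge. Each $F(r_n(t))$ is a Lipschitz function of $t$, so it tends to zero. This proves (a).

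Since $r_n\ge\alpha'$ and $\dot r_n\to v_{n+1}^\infty-v_n^\infty$, we obtain (b).

Finally, by (3.3), $\bar v_n(t)$ tends to $u_+$ for each fixed $n\ge1$ and to $u_-$ for each fixed $n\le0$. Thus (5.1) follows from $\|w\|\le M$ and Fatou's lemma. The last assertions follow from (5.1) and (b). $\square$

At the threshold itself we obtain convergence in the mean.

**Proposition 5.2.** *Let $\Delta=0$, so that $u_+=u_-=:u$. Then for every $n$, as $t\to\infty$,*

$$\frac{x_n(t)}t\to u,\qquad \frac1t\int_{t_0}^tF(r_n)\to0 .$$

*In particular, if $\beta=\infty$, every gap is unbounded.*

*Proof.* By (3.3), $F(\bar r_n)\to0$, so the second limit follows from Lemma 4.2.

Put $z(t)=(y(t)-y(t_0))/t$. Then $\|z\|\le M$, and $x_n(t)/t=u+z_n(t)+o(1)$ for each $n$. Since $r_n\ge\alpha'$, every pointwise limit point of $z(t)$ is a nondecreasing sequence in $\ell^2(\mathbb Z)$. Such a sequence is zero. $\square$

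We can now settle the piston problem. Consider (1.1) for $n\ge1$, with $x_0(t)=-at$ and $a\ge0$. Assume that initially $r_n>\alpha$, and that $r_n-r_+$ and $v_n$ are square summable. The case of a chain initially at rest and equally spaced is included.

**Corollary 5.3.** *Assume (A), and assume (B) if $a\ge\Phi(r_+)$. The piston problem has a unique global solution with square summable $r_n-r_+$ and $v_n$. It satisfies Theorem 4.1 for the wave which joins the state $(r_+,0)$ to the piston or to the vacuum. Moreover:*

*(a) If $a<\Phi(r_+)$, the gaps are uniformly bounded and $x_n(t)=-at+O(\sqrt t)$. The mean force on the piston tends to $F(r_\circ)$, where $\int_{r_+}^{r_\circ}c=a$.*

*(b) If $a=\Phi(r_+)$, then $x_n(t)/t\to-a$, and the mean force on the piston tends to zero.*

*(c) If $a>\Phi(r_+)$, the piston receives a finite total impulse and all forces tend to zero. The velocities have limits satisfying*

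$$-a\le v_1^\infty\le v_2^\infty\le\cdots\le-\Phi(r_+),\qquad \sum_{n\ge1}\big(v_n^\infty+\Phi(r_+)\big)^2<\infty .$$

*Proof.* Put $\tilde x_n=x_n+at$ for $n\ge0$, and $\tilde x_{-n}=-\tilde x_n$. Equation (1.1) is invariant under $x_n\mapsto-x_{-n}$, and solutions in $\mathcal P$ are unique. So this substitution identifies the piston problem with the problem on $\mathbb Z$ for odd data, with $r_-=r_+$ and $v_\pm=\pm a$. Condition (1.5) holds, and $\Delta=2(a-\Phi(r_+))$. Now apply Theorems 4.1, 4.3 and 5.1 and Proposition 5.2. $\square$

**Remark 5.4.** (a) For $F=e^{-r}$ and $r_+=0$ we have $\Phi(r_+)=2$, which is the critical speed found in [DKKZ].

(b) For the Toda lattice with a free end, $u_+$ is the bottom of the essential spectrum of the Jacobi matrix with diagonal entries $v_n$ and off-diagonal entries $e^{-r_n/2}$, and the $v_n^\infty$ are its min–max values. Thus (5.1) takes the place of a Lieb–Thirring inequality when there is no Lax operator. In the Toda case the exponent $2$ can be lowered to $3/2$ by [HS]. We do not know the best exponent in general.

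(c) Suppose that a semi-infinite chain of Hertzian beads is at rest with uniform overlap $p$, and that its end is released. By Theorem 5.1, every bead flies off with a final speed of at least $\frac45\sqrt{3/2}\,p^{5/4}$. The final speeds are nonincreasing in $n$ and converge to this value.

The original FPU forces and the Lennard-Jones force do not satisfy (A) globally. Our last result shows that local convexity is enough when the data are close to the wave or the wave is weak.

**Corollary 5.5.** *Let $F$ be of class $C^3$, with $F'<0<F''$, on an open interval $U$. In each of the following two cases, the solution of (1.2) exists for all later times, its gaps stay in $U$, and Theorems 4.1 and 4.3 (a), (b) hold.*

*(a) The wave (3.1) has a middle state $r_\circ$, the interval $[\min r_\pm,r_\circ]$ lies in $U$, $t_0$ is sufficiently large and $d(t_0)$ is sufficiently small.*

*(b) The states satisfy (1.5) and are sufficiently close to a given state $(\hat r,\hat v)$ with $\hat r\in U$, and the data are sufficiently close in $\ell^2$ to the corresponding step.*

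*Proof.* Choose a compact interval $U_0\subset U$ whose interior contains $[\min r_\pm,r_\circ]$ in case (a), and contains $\hat r$ in case (b). Extend $F''|_{U_0}$ to a positive $C^1$ function on $\mathbb R$ whose integral to the right of $U_0$ is small. Integrating twice gives an extension of $F|_{U_0}$ which satisfies (A) with $\alpha=-\infty$ and $\beta=\infty$. It suffices to show that the gaps of the modified chain never leave $U_0$. In case (a) this follows from Theorem 4.3 (c).

In case (b) we start the solution at $t_0=8$. Let the states tend to $(\hat r,\hat v)$, so that $r_\circ\to\hat r$, and let the distance of the data from the step tend to zero. Then $\mathcal E(8)\to0$. The constants in the proof of Proposition 3.2 depend only on $F|_{U_0}$, so $\|R(t)\|\le Ct^{-7/6}$ uniformly.

For fixed $t$, only $O(t)$ of the $R_n$ are nonzero. Each of them tends to zero by (3.6), because $h$ is bounded while the widths of the fans and the oscillations of $r^*$ and $v^*$ tend to zero. By dominated convergence, $M\to0$. Lemma 2.1 (c) gives $|r_n-\bar r_n|\le CM$, so eventually $r_n(t)\in U_0$ for all $n$ and $t$. $\square$

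The case $F''<0$ reduces to the one above by the substitution $x_n\mapsto-x_n$. This replaces $F(r)$ by $-F(-r)$ and replaces $v_+-v_-$ by $v_--v_+$ in (1.5).
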